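\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark*}{Remark}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}

\title{Central values of zeta functions of multiquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\zeta_K(1/2)\neq 0$ for infinitely many multiquadratic fields $K$ of each degree $2^t\leq 64$, with a lower bound for their number that is optimal up to a power of a logarithm. We also show that there are multiquadratic fields of every degree $2^k$ whose zeta functions have nonzero central values for a set of quadratic twists of positive upper density. Finally, we show that in each degree beyond $64$ our first result would follow from a single example of larger degree.
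\end{abstract}

\section{Introduction}

The study of central values of quadratic Dirichlet $L$-functions has long been guided by Chowla's conjecture that they never vanish~\cite{chowla}. Jutila obtained nonvanishing results from the first two moments~\cite{jutila}, and Soundararajan proved that $L(1/2,\chi_{8d})\neq 0$ for at least $7/8$ of the odd squarefree $d>0$~\cite{sound}. For a general number field $K$ the value $\zeta_K(1/2)$ can be zero, as Armitage discovered~\cite{armitage}. One therefore asks which Galois groups admit infinitely many fields with $\zeta_K(1/2)\neq 0$. This is known for cyclic cubic fields by work of Baier--Young~\cite{baier.young} and for non-Galois cubic fields by work of Shankar--S\"odergren--Templier~\cite{sst}, and Chinta has proved a mean value theorem for biquadratic fields~\cite{chinta}.

A field $K$ is multiquadratic if it is Galois over $\Q$ with group $(\mathbb{Z}/2\mathbb{Z})^t$. Its zeta function is the product of $\zeta(s)$ and $2^t-1$ quadratic Dirichlet $L$-functions, so Chowla's conjecture predicts that $\zeta_K(1/2)\neq0$. The difficulty is that many $L$-functions must be controlled at once. Even if we fix a subfield of index two, $2^{t-1}$ of the factors move with $K$. Soundararajan remarks that his theorem extends to arithmetic progressions. Granting this, each moving factor vanishes at most $1/8$ of the time, and a union bound handles $t\leq 3$. For $t\geq 4$ the union bound gives nothing. A mean value theorem in such a family would be comparable to an eighth moment, whereas the fourth moment has only recently been evaluated~\cite{shen.stucky}. As far as we know, no infinite family of multiquadratic fields of degree $16$ or more with $\zeta_K(1/2)\neq0$ has been found. For simultaneous nonvanishing in related families, see~\cite{bfm}, which treats four Dirichlet $L$-functions under the GRH, and~\cite{goldfeld}, which treats elliptic curves over multiquadratic fields.

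Let $N_t(X)$ denote the number of totally real multiquadratic fields $K$ of degree $2^t$ and discriminant at most $X$ such that $\zeta_K(1/2)\neq 0$. Let $\D$ denote the set of odd squarefree positive integers.

Our main result, proved in Section~\ref{S:64}, is unconditional.

\begin{theorem}\label{T:main}
For $1\leq t\leq 6$ and all large $X$, we have
\[
N_t(X)\gg X^{1/2^{t-1}}.
\]
In particular, infinitely many multiquadratic fields of degree $64$ satisfy $\zeta_K(1/2)\neq 0$.
\end{theorem}

The exponent is best possible, since there are only $O(X^{1/2^{t-1}}(\log X)^{2^t-2})$ multiquadratic fields of degree $2^t$ and discriminant at most $X$~\cite{wright}. The proof also gives the following.

\begin{corollary}\label{C:main}
There is a subfield $F$ of degree $32$ in
\[
\Q(\sqrt3,\sqrt5,\sqrt7,\sqrt{11},\sqrt{13},\sqrt{17},\sqrt{19},\sqrt{23})
\]
such that $\zeta_{F(\sqrt{2d})}(1/2)\neq0$ for a set of $d\in\D$ of positive upper density.
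\end{corollary}

We are not able to prove Theorem~\ref{T:main} for every $t$. However, Section~\ref{S:higher} shows that the moving factors can be controlled in every degree.

\begin{theorem}\label{T:higher}
Let $k\geq 2$, and let $E$ be a totally real multiquadratic field of degree $2^n$ with $n\geq k+1+2^{k-2}$. Then $E$ has a subfield $F$ of degree $2^k$ such that
\[
\zeta_{F(\sqrt{2d})}(s)/\zeta_F(s)
\]
is nonzero at $s=1/2$ for a set of $d\in\D$ of positive upper density. If moreover $\zeta_E(1/2)\neq0$, then $N_{k+1}(X)\gg X^{1/2^k}$ for all large $X$.
\end{theorem}

Both theorems use Soundararajan's result with local conditions imposed. The form we need is an instance of the extension that he asserts without proof, so we prove it in Section~\ref{S:local}.

\begin{theorem}\label{T:local}
Let $P\in\D$, and choose $e_p\in\{0,1,-1\}$ for each prime $p\mid P$. Among the $d\in\D$ with $\chi_{8d}(p)=e_p$ for all $p\mid P$, those with $L(1/2,\chi_{8d})=0$ have upper relative density at most $1/8$.
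\end{theorem}

We get past the union bound by not choosing the fixed subfield in advance. We twist all the characters of a larger field by one quadratic character, and regard the vanishing twists as a subset of a vector space over $\F_2$. Theorem~\ref{T:local} says that this subset is small on average, and a small subset must miss a large affine subspace. That subspace determines the field. The factors that do not move have small conductor, and they are covered by a recent computation of Platt--Trudgian.

\section{Preliminaries}

We make $\D$ into a vector space over $\F_2$ by setting $v\circ w=vw/\gcd(v,w)^2$. A \emph{$k$-flat} is a coset of a $k$-dimensional subspace. For a finite subspace $W\subset\D$ we write $\Q(\sqrt W)$ for the field generated by the $\sqrt w$ with $w\in W$.

If $K$ is multiquadratic, and $\Delta$ runs over the discriminants of its quadratic subfields, then
\begin{equation}\label{E:factor}
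\zeta_K(s)=\zeta(s)\prod_\Delta L(s,\chi_\Delta),\qquad |\Delta_K|=\prod_\Delta|\Delta|,
\end{equation}
where $\chi_\Delta$ is the Kronecker symbol. Recall that $\zeta(1/2)\neq0$. Our only computational input is Theorem~1 of~\cite{platt.trudgian}.

\begin{theorem}[Platt--Trudgian]\label{T:PT}
If $\chi$ is a real primitive character of modulus at most $10^9$, then $L(s,\chi)$ has no real zero $s>0$.
\end{theorem}

Our analytic input is Soundararajan's evaluation of twisted moments, which requires some notation. Fix a nonzero smooth function $\Phi$, compactly supported in $(1,2)$, with $0\leq\Phi\leq1$. For a function $G$ on the odd positive integers and a large parameter $x$, set
\[
\langle G\rangle=\frac{3\zeta(2)}{2x\int\Phi}\sum_{d\text{ odd}}\mu^2(d)G(d)\Phi(d/x).
\]
For $Y>1$, define $\langle G\rangle_Y$ by replacing $\mu^2(d)$ with $\sum_{c^2\mid d,\,c\leq Y}\mu(c)$. Define $\langle G\rangle'_Y$ by replacing $\mu^2(d)G(d)$ with $|G(d)\sum_{c^2\mid d,\,c>Y}\mu(c)|$. Thus
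\[
|\langle G\rangle-\langle G\rangle_Y|\leq\langle G\rangle_Y'.
\]
For $j=1,2$, put $L_j(d)=2A_j(d)$, where $A_j(d)$ is the series in the approximate functional equation~\cite[(1.6)]{sound}. It is defined for all odd $d>0$, and
\[
L_j(d)=L(1/2,\chi_{8d})^j\qquad(d\in\D).
\]
For odd primes $p$, put
\[
g(p)=1+\frac{p-1}{p^2},\qquad h(p)=1+\frac{(p-1)^2}{p^2(p+1)},
\]
and let
\[
C_1=\frac12\prod_{p>2}\frac{g(p)}{1+1/p},\qquad C_2=\frac18\prod_{p>2}\left(1-\frac1p\right)h(p).
\]
For odd $l$ we write $l=l_1l_2^2$ with $l_1$ squarefree, and we define
\begin{gather*}
\rho_1(l)=\frac1{\sqrt{l_1}}\prod_{p\mid l}\frac1{g(p)},\qquad
\rho_2(l)=\prod_{p\mid l_1}\frac{2\sqrt p}{p+1}\prod_{p\mid l}\frac1{h(p)},\\
U(l)=\log(x/l_1),\qquad S(l)=\sum_{p\mid l_1}\log^2p.
\end{gather*}
The following is Propositions 1.1--1.3 of~\cite{sound} in our normalization. We retain only the shape of the lower order terms.

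\begin{theorem}[Soundararajan]\label{T:sound}
Let $l$ be odd and let $\eps>0$.

\emph{(i)} If $M(d)=\sum_{a\leq N}b(a)a^{-1/2}\chi_{8d}(a)$ with $b(a)\ll1$, then for $j=1,2$,
\[
\langle M^jL_j\rangle'_Y\ll x^\eps\left(Y^{-1}+N^{j/2}x^{-1/2}\right).
\]

\emph{(ii)} There are constants $c$ and $c(p)\ll1$ such that
\begin{align*}
\langle\chi_{8d}(l)L_1\rangle_Y
&=C_1\rho_1(l)\Bigl(\tfrac12\log x-\log l_1+c+\sum_{p\mid l}c(p)\frac{\log p}p\Bigr)\\
&\qquad+O\left((lx)^\eps\bigl(l^{1/2}Yx^{-1/2}+l_1^{-1/2}Y^{-1}\bigr)\right).
\end{align*}

\emph{(iii)} We have
\begin{align*}
\langle\chi_{8d}(l)L_2\rangle_Y
&=\frac{C_2}{24}\rho_2(l)\left(U(l)^3-3U(l)S(l)+\mathcal{E}(l)\right)+\mathcal R(l)\\
&\qquad+O\left((lx)^\eps\bigl(l_1^{-1/2}Y^{-1}+(l_1x)^{-1/4}\bigr)\right).
\end{align*}
Here $\sum_{H\leq l<2H}|\mathcal R(l)|\ll(HY)^{1+\eps}x^{-1/2+\eps}$, and
\begin{equation}\label{E:lower}
\mathcal E(l)=c'S(l)+\sum_{i=0}^2U(l)^i\sum_{m\mid l}\sum_{n\mid l_1}c_i(m,n),\qquad c_i(m,n)\ll(mn)^{-1/2}.
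\end{equation}
The numbers $c$, $c(p)$, $c'$, $c_i(m,n)$ do not depend on $l$ or $x$.
\end{theorem}

\section{Counting nonvanishing twists with local conditions}\label{S:local}

In proving Theorem~\ref{T:local} we may assume that $105\mid P$, since we can subdivide the given class according to $\chi_{8d}(3)$, $\chi_{8d}(5)$, and $\chi_{8d}(7)$. Implied constants in this section may depend on $P$, $\Phi$, $\eps$, and the function $f$ below.

Let $I(d)$ be the indicator function of the conditions $\chi_{8d}(p)=e_p$ for $p\mid P$. For all odd $d$ we have
\[
I(d)=\prod_{e_p=0}\left(1-\chi_{8d}(p^2)\right)\prod_{e_p\neq0}\frac{\chi_{8d}(p^2)+e_p\chi_{8d}(p)}2
=\sum_{r\mid P^2}\alpha(r)\chi_{8d}(r),
\]
where the $\alpha(r)$ are obtained by expanding the product. Set
\[
\delta=\prod_{e_p=0}\frac1{p+1}\prod_{e_p\neq0}\frac p{2(p+1)},\qquad
\beta=\prod_{p\mid P}\left(1-\frac{e_p}{\sqrt p}\right)^{-1}.
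\]
By the distribution of squarefree integers in progressions, our class has relative density $\delta$ in $\D$, and $\langle I\rangle\to\delta$ as $x\to\infty$. We will use the identities
\begin{equation}\label{E:kappa}
\begin{aligned}
\sum_r\alpha(r)\rho_1(r)&=\delta\beta\prod_{p\mid P}\frac{1-p^{-2}}{g(p)},\\
\sum_r\alpha(r)\rho_2(r)&=\delta\beta^2\prod_{p\mid P}\frac{(1-1/p)^2}{h(p)}.
\end{aligned}
\end{equation}
These are checked one prime at a time. If $e_p=0$, the local factors on both sides are $1-1/g(p)$ in the first identity and $1-1/h(p)$ in the second. If $e_p\neq0$, they are
\[
\frac{1+e_p/\sqrt p}{2g(p)}\qquad\text{and}\qquad\frac{p\,(1+e_p/\sqrt p)^2}{2(p+1)h(p)}.
\]

Fix $0<\theta<1/2$ and a real smooth compactly supported function $f$ on $\mathbb R$ that vanishes on $[\theta,\infty)$. Put $\LL=\log x$ and $Y=x^{1/4-\theta/2}$. Our mollifier is
\[
M(d)=\sum_{(a,2P)=1}\frac{\mu(a)\chi_{8d}(a)}{\sqrt a}f\left(\frac{\log a}{\LL}\right).
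\]
We turn sums over $a$ into Euler products by a device familiar from sieve theory (see Appendix~D of~\cite{green.tao}). Fourier inversion applied to $e^uf(u)$ gives a rapidly decreasing function $\phi$ with
\begin{equation}\label{E:fourier}
f(u)=\int_{-\infty}^\infty e^{-zu}\phi(\xi)\,d\xi,\qquad z=1+i\xi.
\end{equation}
Writing also $z'=1+i\xi'$ and $J=f(0)-f'(0)/2$, we deduce that
\begin{equation}\label{E:integrals}
\begin{aligned}
\int\left(1+\frac z2\right)\phi(\xi)\,d\xi&=J,\\
\iint\frac{(zz')^2}{z+z'}\phi(\xi)\phi(\xi')\,d\xi\,d\xi'&=\int_0^\infty f''(u)^2\,du.
\end{aligned}
\end{equation}

\begin{proposition}\label{P:first}
As $x\to\infty$, we have $\langle IML_1\rangle\to\delta\beta J$.
\end{proposition}

\begin{proof}
Since $0\leq I\leq1$, Theorem~\ref{T:sound}(i) lets us pass to $\langle IML_1\rangle_Y$. We expand $I$ and $M$ and apply Theorem~\ref{T:sound}(ii) with $l=ar$. The total error is
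\[
\ll x^\eps\left(Y^{-1}+x^{\theta-1/2}Y\right)\ll x^\eps/Y,
\]
which is $o(1)$ for small $\eps$. The main term is $C_1\sum_r\alpha(r)\rho_1(r)T_r$, where
\[
T_r=\sum_{(a,2P)=1}\frac{\mu(a)}{\prod_{p\mid a}p\,g(p)}f\left(\frac{\log a}\LL\right)
\Bigl(\frac\LL2-\log a+c_r+\sum_{p\mid a}c(p)\frac{\log p}p\Bigr)
\]
and $c_r$ is independent of $a$ and $x$. Define
\[
Z_1(s)=\prod_{p\nmid2P}\left(1-\frac1{p^{1+s}g(p)}\right).
\]
By (\ref{E:fourier}), $T_r$ is the integral against $\phi(\xi)\,d\xi$ of
\begin{equation}\label{E:first}
\frac\LL2Z_1(s)+Z_1'(s)+Z_1(s)\Bigl(c_r-\sum_{p\nmid2P}\frac{c(p)\log p}{p\,(p^{1+s}g(p)-1)}\Bigr),\qquad s=\frac z\LL.
\end{equation}
The last bracket is $O(1)$. The whole expression is $O(\LL^2)$ by absolute convergence, so the range $|\xi|>\LL^{1/2}$ contributes $o(1)$.

The Euler product for $Z_1(s)\zeta(1+s)$ converges absolutely and uniformly near $s=0$. Since $g(p)-1/p=1-p^{-2}$, its value at $0$ is
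\[
E_1=\prod_{p\mid2P}\left(1-\frac1p\right)^{-1}\prod_{p\nmid2P}\frac{1+1/p}{g(p)}
=\frac1{C_1}\prod_{p\mid P}\frac{g(p)}{1-p^{-2}}.
\]
For $|\xi|\leq\LL^{1/2}$, the expression (\ref{E:first}) is therefore $E_1(1+z/2)+O(|z|^2/\LL)$. Hence $T_r\to E_1J$ by (\ref{E:integrals}), and (\ref{E:kappa}) finishes the proof.
\end{proof}

\begin{proposition}\label{P:second}
As $x\to\infty$, we have
\[
\langle IM^2L_2\rangle\to\delta\beta^2\left(J^2+\frac1{24}\int_0^\infty f''(u)^2\,du\right).
\]
\end{proposition}

\begin{proof}
Again we pass to $\langle\,\cdot\,\rangle_Y$ at a cost of $O(x^\eps/Y)$. We expand $M^2$ as a sum over $a$ and $b$, write $q=ab=q_1q_2^2$ with $q_1$ squarefree, and apply Theorem~\ref{T:sound}(iii) with $l=qr$. Each $q$ arises from $O(x^\eps)$ pairs, so the errors contribute
\begin{align*}
&\ll x^\eps\sum_{r\mid P^2}\sum_{\substack{q\leq x^{2\theta}\\(q,2P)=1}}\frac1{\sqrt q}\left(|\mathcal R(qr)|+\frac1{\sqrt{q_1}\,Y}+\frac1{(q_1x)^{1/4}}\right)\\
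&\ll x^{\eps}\left(x^{\theta-1/2}Y+Y^{-1}+x^{\theta/2-1/4}\right)\ll x^\eps/Y.
\end{align*}
We have $U(qr)=U(q)-\log r_1$ and $S(qr)=S(q)+S(r)$. Also, each divisor of $qr$ is a divisor of $q$ times one of the boundedly many divisors of $r$. The main term is therefore $\frac{C_2}{24}\sum_r\alpha(r)\rho_2(r)T'_r$, where
\[
T'_r=\sum_{(ab,2P)=1}\omega(a,b)f\left(\frac{\log a}\LL\right)f\left(\frac{\log b}\LL\right)
\left(U(q)^3-3U(q)S(q)+\mathcal E_r(q)\right).
\]
Here $\omega(a,b)=\mu(a)\mu(b)\rho_2(q)/\sqrt q$, and $\mathcal E_r$ again has the shape (\ref{E:lower}).

Put $s=z/\LL$, $s'=z'/\LL$, and $y=\eta/\LL$, where $\eta$ is complex with $|\eta|\leq1/2$. Consider the absolutely convergent series
\[
Z=\sum_{(ab,2P)=1}\frac{\omega(a,b)}{a^sb^{s'}q_1^y}=\prod_{p\nmid2P}(1+u_p+v_p),
\]
where
\[
u_p=-\frac{2(p^{-s-y}+p^{-s'-y})}{(p+1)h(p)},\qquad v_p=\frac{p^{-s-s'}}{p\,h(p)}.
\]
Since $p\geq11$, we have $|u_p|+|v_p|\leq5/p<1/2$. The weights in $T'_r$ act on this series as follows.
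\begin{itemize}
\item Inserting $U(q)$ amounts to applying $\LL(1+\partial_\eta)$.
\item Inserting $S(q)$ multiplies $Z$ by
\[
R=\sum_{p\nmid2P}\frac{u_p\log^2p}{1+u_p+v_p}\ll\LL^2.
\]
\item Imposing $m\mid q$ and $n\mid q_1$ replaces the factor at each $p\mid mn$ by one of $u_p+v_p$, $u_p$, $v_p$, or $0$. The result has modulus at most $|Z|\prod_{p\mid mn}10/p$.
\end{itemize}
The sum $\sum_{m,n}(mn)^{-1/2}\prod_{p\mid mn}10/p$ converges. Thus (\ref{E:fourier}) and Cauchy's estimates show that $T'_r$ is the integral against $\phi(\xi)\phi(\xi')\,d\xi\,d\xi'$ of
\begin{equation}\label{E:second}
\Bigl[\LL^3(1+\partial_\eta)^3Z-3\LL(1+\partial_\eta)(RZ)\Bigr]_{\eta=0}
+O\Bigl(\LL^2\max_{|\eta|\leq1/2}|Z|\Bigr).
\end{equation}
As $Z\ll\LL^5$ throughout, we may restrict to $|\xi|,|\xi'|\leq\LL^{1/2}$.

The Euler product for $Z\,\zeta(1+s+y)^2\zeta(1+s'+y)^2/\zeta(1+s+s')$ converges absolutely and uniformly near $s=s'=y=0$. At that point $1+u_p+v_p=(1-1/p)^2/h(p)$, so its value there is
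\[
E_2=\prod_{p\mid2P}\left(1-\frac1p\right)^{-3}\prod_{p\nmid2P}\frac1{(1-1/p)h(p)}
=\frac1{C_2}\prod_{p\mid P}\frac{h(p)}{(1-1/p)^2}.
\]
Moreover $u_p/(1+u_p+v_p)=-2(p^{-1-s-y}+p^{-1-s'-y})+O(p^{-2})$, and $\sum_pp^{-1-w}\log^2p=w^{-2}+O(1)$ for small $w$ with positive real part. In our range we obtain
\begin{align*}
Z&=\frac{E_2}{\LL^3}\cdot\frac{(z+\eta)^2(z'+\eta)^2}{z+z'}\left(1+O(\LL^{-1/2})\right),\\
R&=-2\LL^2\left(\frac1{(z+\eta)^2}+\frac1{(z'+\eta)^2}\right)+O(1).
\end{align*}
By Cauchy's estimates again, (\ref{E:second}) is within $O(\LL^{-1/2}|zz'|^2)$ of
\begin{align*}
&\frac{E_2}{z+z'}\Bigl[(1+\partial_\eta)^3\bigl((z+\eta)^2(z'+\eta)^2\bigr)
+6(1+\partial_\eta)\bigl((z+\eta)^2+(z'+\eta)^2\bigr)\Bigr]_{\eta=0}\\
&\qquad=E_2\left(\frac{(zz')^2}{z+z'}+6zz'+12(z+z')+24\right)\\
&\qquad=24E_2\left(\Bigl(1+\frac z2\Bigr)\Bigl(1+\frac{z'}2\Bigr)+\frac{(zz')^2}{24(z+z')}\right).
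\end{align*}
The proposition now follows from (\ref{E:integrals}) and (\ref{E:kappa}).
\end{proof}

Let $I^*$ be the indicator function of those $d\in\D$ with $I(d)=1$ and $L(1/2,\chi_{8d})\neq0$. The Cauchy--Schwarz inequality gives $\langle IML_1\rangle^2\leq\langle I^*\rangle\langle IM^2L_2\rangle$, so
\begin{equation}\label{E:ratio}
\liminf_{x\to\infty}\,\langle I^*\rangle\geq\frac{\delta J^2}{J^2+\frac1{24}\int_0^\infty f''(u)^2\,du}.
\end{equation}
Integration by parts shows that $J=\int_0^\infty(u+\frac12)f''(u)\,du$. Choose $f$ with $f''(u)=(u+\frac12)\psi(u)$ for $u\geq0$, where $\psi$ is smooth, compactly supported in $(0,1/2)$, and takes values in $[0,1]$. As $\psi$ approaches the indicator function of $(0,1/2)$, both $J$ and $\int_0^\infty f''(u)^2\,du$ tend to
\[
\int_0^{1/2}\left(u+\tfrac12\right)^2du=\frac7{24}.
\]
The right side of (\ref{E:ratio}) then tends to $7\delta/8$, and so $\limsup\langle I-I^*\rangle\leq\delta/8$. Letting $\Phi$ approach the indicator function of $(1,2)$ and summing over dyadic intervals, we obtain Theorem~\ref{T:local}.

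\section{Counting fields of degree at most 64}\label{S:64}

Let $V\subset\D$ be a finite subspace, and let $P$ be the least common multiple of its elements. Write $\D_P(x)$ for the set of $m\in\D$ with $m\leq x$ and $(m,P)=1$. For such $m$, put
\[
B_m=\{w\in V: L(1/2,\chi_{8wm})=0\}.
\]
For fixed $w\in V$, the integers $wm$ with $m\in\D_P(x)$ are exactly the $d\in\D$ with $d\leq wx$ and $\gcd(d,P)=w$. The condition $\gcd(d,P)=w$ defines a union of classes of the type in Theorem~\ref{T:local}. Summing over $w$, we find that
\begin{equation}\label{E:mean}
\sum_{m\in\D_P(x)}\#B_m\leq\left(\frac{\#V}8+o(1)\right)\#\D_P(x).
\end{equation}
We call $m$ \emph{$k$-admissible} if some $k$-flat in $V$ is disjoint from $B_m$.

\begin{proposition}\label{P:fields}
Suppose that the $k$-admissible integers have positive lower density.

\emph{(i)} There is a subfield $F\subset\Q(\sqrt V)$ of degree $2^k$ such that $\zeta_{F(\sqrt{2d})}/\zeta_F$ is nonzero at $1/2$ for a set of $d\in\D$ of positive upper density.

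\emph{(ii)} If $\zeta_{\Q(\sqrt V)}(1/2)\neq0$, then $N_{k+1}(X)\gg X^{1/2^k}$ for all large $X$.
\end{proposition}

\begin{proof}
Let $u\circ W$ be a $k$-flat in $V$ disjoint from $B_m$. Put $F=\Q(\sqrt W)$ and $K_m=F(\sqrt{2um})$. The elements of $W$ are odd, so $K_m$ is totally real of degree $2^{k+1}$. Its quadratic subfields outside $F$ have the discriminants $8vm$ with $v\in u\circ W$. By (\ref{E:factor}),
\[
\frac{\zeta_{K_m}(s)}{\zeta_F(s)}=\prod_{v\in u\circ W}L(s,\chi_{8vm}),
\]
and this is nonzero at $1/2$ by the choice of the flat. There are finitely many pairs $(u,W)$, so one of them occurs for a set of $m$ of positive upper density. Taking $d=um$ proves (i).

Under the hypothesis of (ii), every factor of $\zeta_{\Q(\sqrt V)}$ in (\ref{E:factor}) is nonzero at $1/2$. Hence $\zeta_F(1/2)\neq0$, and so $\zeta_{K_m}(1/2)\neq0$ for every $k$-admissible $m$. The discriminant of $K_m$ is at most $(8P)^{2^{k+1}}m^{2^k}$. Finally, the fields $K_m$ are distinct, because $m$ is the product of the primes that ramify in $K_m$ and do not divide $2P$.
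\end{proof}

It remains to find flats. The next lemma is the second moment argument behind the Grey--Rankin bound of coding theory (see~\cite{macwilliams.sloane}).

\begin{lemma}\label{L:half}
Let $B\subset\F_2^n$ have $b$ elements. There is an integer $j\geq0$ with
\[
j\equiv b\pmod 2,\qquad j^2\geq\frac{b(2^n-b)}{2^n-1},
\]
such that some $(n-1)$-flat contains exactly $(b-j)/2$ points of $B$.
\end{lemma}

\begin{proof}
For a linear form $\lambda$, put $\widehat B(\lambda)=\sum_{v\in B}(-1)^{\lambda(v)}$. Parseval's identity gives $\sum_{\lambda\neq0}\widehat B(\lambda)^2=2^nb-b^2$. Choose $\lambda\neq0$ so that $j=|\widehat B(\lambda)|$ is maximal. The two level sets of $\lambda$ contain $(b+j)/2$ and $(b-j)/2$ points of $B$.
\end{proof}

\begin{lemma}\label{L:41}
Every set of at most $41$ points in $\F_2^8$ is disjoint from some $5$-flat.
\end{lemma}

\begin{proof}
We may enlarge the set to exactly $41$ points. Since $41\cdot215/255>25$ and $j$ is odd, Lemma~\ref{L:half} gives $j\geq7$. So some $7$-flat contains at most $17$ of the points.

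Identify this flat with $\F_2^7$ and enlarge the set within it to exactly $17$ points. Since $17\cdot111/127>9$, we now get $j\geq5$. So some $6$-flat $H$ contains at most $6$ of the points.

Six points span a flat of dimension at most $5$, so they lie in a $5$-flat $H'\subset H$. Then $H\setminus H'$ is a $5$-flat containing none of the points.
\end{proof}

Now take $V$ to be the $8$-dimensional space of divisors of
\[
P=3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23=111546435.
\]
Every quadratic subfield of $\Q(\sqrt V)$ has discriminant at most $4P<10^9$. By Theorem~\ref{T:PT} and (\ref{E:factor}), the zeta function of each subfield of $\Q(\sqrt V)$ is nonzero at $1/2$.

By (\ref{E:mean}), the mean of $\#B_m$ over $\D_P(x)$ is at most $32+o(1)$. The proportion of $m$ with $\#B_m\geq42$ is therefore at most $32/42+o(1)$. By Lemma~\ref{L:41}, a proportion of at least $5/21-o(1)$ of the $m\in\D_P(x)$ are $5$-admissible, and these are also $k$-admissible for $0\leq k\leq5$. Part (ii) of Proposition~\ref{P:fields} now gives Theorem~\ref{T:main}, and part (i) gives Corollary~\ref{C:main}.

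\section{Fields of higher degree}\label{S:higher}

For general $k$ we replace Lemma~\ref{L:41} by a standard form of Szemer\'edi's cube lemma~\cite{szemeredi}.

\begin{lemma}\label{L:cube}
Let $k\geq2$ and $\nu\geq k+2^{k-2}$. Every subset $A\subset\F_2^\nu$ of density at least $6/7$ contains a $k$-flat.
\end{lemma}

\begin{proof}
Choose $v,h_1,\dots,h_k$ independently and uniformly from $\F_2^\nu$. Let $\gamma_i$ be the probability that $v+\operatorname{span}(h_1,\dots,h_i)\subset A$. The points $v$ and $v+h_{i+1}$ are independent and uniform. Conditioning on $h_1,\dots,h_i$ and applying the Cauchy--Schwarz inequality, we get $\gamma_{i+1}\geq\gamma_i^2$. Since $(6/7)^4>1/2$, it follows that
\[
\gamma_k\geq(6/7)^{2^k}>2^{-2^{k-2}}\geq2^{k-\nu}.
\]
On the other hand, $h_1,\dots,h_k$ are linearly dependent with probability at most $\sum_{i=0}^{k-1}2^{i-\nu}<2^{k-\nu}$. So some choice gives a $k$-flat contained in $A$.
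\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
Let $V=\{w\in\D:\sqrt w\in E\}$. This has index at most $2$ in the group of rational square classes that become trivial in $E$, so
\[
\dim V\geq n-1\geq k+2^{k-2}.
\]
By (\ref{E:mean}), a proportion of at least $1/8-o(1)$ of the $m\in\D_P(x)$ satisfy $\#B_m\leq\#V/7$. These are $k$-admissible, by Lemma~\ref{L:cube} applied to $V\setminus B_m$. If $\zeta_E(1/2)\neq0$, then $\zeta_{\Q(\sqrt V)}(1/2)\neq0$ by (\ref{E:factor}). Both assertions now follow from Proposition~\ref{P:fields}.
\end{proof}

\begin{remark*}
Lemma~\ref{L:half} shows that any $20$ points of $\F_2^8$ meet some $7$-flat in at most $7$ points, and hence miss a $6$-flat. So Theorem~\ref{T:main} would extend to degree $128$ if the constant $1/8$ in Theorem~\ref{T:local} were lowered below $21/256$. A fixed positive density bound and a finite computation should not be expected to reach all $t$, however. They leave open the possibility that the central value vanishes for all large members of a subgroup of finite index in $\Q^\times/\Q^{\times2}$, and every sufficiently large finite subgroup contains such a member.
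\end{remark*}

\end{document}
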